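\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CD}{\mathcal{D}}
\newcommand{\BBQ}{{\mathbb Q}}
\newcommand{\BBZ}{{\mathbb Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{An elementary proof of descent for $2$-term silting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Breaz's theorem that $2$-term silting complexes descend along faithfully flat homomorphisms of commutative rings. It rests on one lemma about extending homomorphisms with values in a pure submodule. The same lemma yields the Raynaud--Gruson descent of projectivity, so that theorem is not assumed.
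\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda:R\to S$ be a homomorphism of commutative rings. A property of modules or complexes \textsl{ascends} along $\lambda$ if it passes from $X$ to $X\otimes_RS$, and it \textsl{descends} if it passes from $X\otimes_RS$ to $X$. Raynaud and Gruson proved that projectivity descends when $\lambda$ is faithfully flat, \cite{RG} (see also \cite{Pe} and \cite{He}). Hrbek, \v S\v tov\'\i\v cek and Trlifaj obtained the same conclusion for $1$-tilting modules, \cite[Theorem 3.13]{HST}.

Both results are covered by a theorem of Breaz on the $2$-term silting complexes of \cite{AMV}: for faithfully flat $\lambda$, a homomorphism $\sigma$ of $R$-modules is a $2$-term silting complex whenever $\sigma\otimes_RS$ is one, \cite[Theorem 3.16]{Br}. His proof uses the two descent theorems above, the classification of silting classes by Gabriel filters and Thomason sets, \cite{AH}, \cite{GP}, the finite type of silting classes, \cite{AH}, \cite{MS}, and the ring epimorphism attached to a partial silting module, \cite{AMV2}. Later, Breaz, Hrbek and Modoi proved descent for bounded silting complexes of any length, under the additional hypothesis that $S$ generates the derived category of $R$ as a localizing subcategory, \cite{BHM}. For related transfer results along adjoint functors we refer to \cite{BMM}.

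In Theorem \ref{descent} we prove Breaz's theorem in its full generality and without any of these tools. Besides standard module theory, we need only Zorn's Lemma and two basic examples of pure embeddings. The main step is Lemma \ref{extension}. It is applied once to show that the terms of $\sigma$ are projective, and once to pass from $S$-modules in the silting class to their pure $R$-submodules. A trace argument then finishes the proof. The easy ascent theorem from \cite{Br} is reproved in Theorem \ref{ascent}.

The ideas behind the lemmas have well-known sources. The use of countable closed sets goes back to Kaplansky, \cite{Ka}, and the successive correction of partial solutions is the Mittag-Leffler argument underlying \cite{RG}. Lemma \ref{pure} is a relative version of the closure of tilting and silting classes under pure submodules, \cite{BET}, \cite{BH}, \cite{AMV}. The idea of testing on a single map into a direct sum comes from Bazzoni and Herbera, \cite{BH}. Lemma \ref{dual} is a variant of the character duality in \cite[Lemma 3.3]{AH}. What appears to be new is that a single elementary extension lemma can replace both the d\'evissage and the theory of Mittag-Leffler modules, and that descent can be deduced from it without reference to prime ideals.

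All rings are commutative and unital, and $\otimes$ means $\otimes_R$. We regard $S$-modules as $R$-modules through $\lambda$. We write $M^I$ for a product and $M^{(I)}$ for a direct sum of copies of $M$, and $\Gen(M)$ for the class of all quotients of the modules $M^{(I)}$. The character module of $M$ is $M^+=\Hom_\BBZ(M,\BBQ/\BBZ)$.

\section{The ascent property}

For a homomorphism $\sigma:P^{-1}\to P^0$ of projective $R$-modules, put $T=\Coker(\sigma)$ and
$$\CD_\sigma=\{M\mid \textrm{every homomorphism } P^{-1}\to M \textrm{ factors through }\sigma\}.$$
As in \cite{AMV} and \cite{Br}, $\sigma$ is a \textsl{$2$-term silting complex} if $\CD_\sigma=\Gen(T)$. The classes $\CD_{\sigma\otimes S}$ and $\Gen(T\otimes S)$ are always formed among $S$-modules.

Three simple facts will be used. First, $\CD_\sigma$ is closed under products. Second, $\Ext^1_R(T,M)=0$ for $M\in\CD_\sigma$, because every homomorphism $\Ima(\sigma)\to M$ extends to $P^0$. Third, $M\otimes Y\in\Gen(M)$ for all $R$-modules $M$ and $Y$, because $Y$ is a quotient of a free module.

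\begin{lemma}\label{restriction}
Let $\lambda:R\to S$ be a ring homomorphism and $N$ an $S$-module. Then
\begin{enumerate}[{\rm (i)}]
\item $N\in\CD_{\sigma\otimes S}$ if and only if $N\in\CD_\sigma$;
\item $N\in\Gen(T\otimes S)$ if and only if $N\in\Gen(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjunction $\Hom_S(\sigma\otimes S,N)\cong\Hom_R(\sigma,N)$ gives (i). For (ii), an $R$-epimorphism $T^{(I)}\to N$ induces an $S$-epimorphism $(T\otimes S)^{(I)}\to N$. The converse holds since $T\otimes S\in\Gen(T)$.
\end{proof}

\begin{theorem}\cite[Theorem 2.7]{Br}\label{ascent}
If $\sigma$ is a $2$-term silting complex, then so is $\sigma\otimes S$, for every ring homomorphism $\lambda:R\to S$.
\end{theorem}

\begin{proof}
The terms of $\sigma\otimes S$ are projective, its cokernel is $T\otimes S$, and Lemma \ref{restriction} gives $\CD_{\sigma\otimes S}=\Gen(T\otimes S)$.
\end{proof}

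\section{The descent property}

A submodule $M\subseteq N$ is \textsl{pure} if every finite system of $R$-linear equations with constants in $M$ which is solvable in $N$ is solvable in $M$. Equivalently, $Y\otimes M\to Y\otimes N$ is injective for every module $Y$, \cite[Theorem 7.13]{Ma}. Composites of pure embeddings are pure. We need two standard examples.
\begin{enumerate}[{\rm (P1)}]
\item If $\lambda$ is faithfully flat, then $M\to M\otimes S$ is a pure embedding. Indeed, $Z\to Z\otimes S$ is injective for every module $Z$, \cite[Theorem 7.5]{Ma}, and we can take $Z=Y\otimes M$.
\item The evaluation $M\to M^{++}$ is a pure embedding. Indeed, the injective evaluation $Y\otimes M\to(Y\otimes M)^{++}$ factors through $Y\otimes M\to Y\otimes M^{++}$.
\end{enumerate}

The following lemma gives a condition under which purity also solves infinite systems.

\begin{lemma}\label{extension}
Let $K$ be a submodule of a free module $L$ with basis $B$, and let $M$ be a pure submodule of $N$. Suppose that there are finite subsets $F_b\subseteq K$, $b\in B$, with the following property:
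\begin{itemize}
\item[$(*)$] every homomorphism $f:K\to M$ extends to a homomorphism $y:L\to N$ such that $y(b)=0$ whenever $f$ vanishes on $F_b$.
\end{itemize}
Then every homomorphism $f:K\to M$ extends to a homomorphism $L\to M$.
\end{lemma}

\begin{proof}
For a subset $C\subseteq K$, let $\supp(C)$ be the set of basis elements which occur with nonzero coefficient in some element of $C$. Call $C$ \textsl{closed} if $F_b\subseteq C$ for all $b\in\supp(C)$. Unions of closed sets are closed. Every element of $K$ lies in a countable closed set, obtained by iterating the operation $C\mapsto C\cup\bigcup_{b\in\supp(C)}F_b$.

Fix $f$. Consider the pairs $(C,g)$ such that $C$ is closed and $g:R^{(\supp(C))}\to M$ is a homomorphism which agrees with $f$ on $C$. Order them by inclusion and extension. The pair $(\varnothing,0)$ is among them, and the union of a chain is an upper bound, so there is a maximal pair $(C,g)$. Extend $g$ to $g_0:L\to M$ by sending the remaining basis elements to $0$. It suffices to prove that $C=K$.

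Let $\{k_1,k_2,\dots\}$ be a countable closed set, listed with repetitions allowed. For $n\geq0$ put
$$C_n=C\cup\{k_1,\dots,k_n\},\qquad B_n=\{b\in B\mid F_b\subseteq C_n\}.$$
Since $C$ is closed, $\supp(C)\subseteq B_0\subseteq B_1\subseteq\cdots$. Starting from $g_0$, we construct homomorphisms $g_n:L\to M$ such that
$$g_n=f\textrm{ on }C_n,\qquad g_{n+1}=g_n\textrm{ on }B_n.$$
Given $g_n$, the error $f_n=f-g_n|_K$ vanishes on $C_n$. By $(*)$, it has an extension $y:L\to N$ which vanishes on $B_n$. For a homomorphism $x$ on $L$ which vanishes on $B_n$, the conditions
$$x(k_i)=f_n(k_i),\qquad 1\leq i\leq n+1,$$
form a finite linear system in finitely many unknowns $x(b)$, $b\notin B_n$, with constants in $M$. The map $y$ solves it in $N$. By purity there is a solution $x:L\to M$ which vanishes on $B_n$, and hence on $C$. Then $g_{n+1}=g_n+x$ is as required.

The set $C'=\bigcup_nC_n$ is closed and the sets $F_b$ are finite, so every $b\in\supp(C')$ lies in some $B_n$. Therefore $g_n(b)$ is eventually constant, and we call its final value $g'(b)$. The resulting homomorphism $g':R^{(\supp(C'))}\to M$ extends $g$. It agrees with $f$ on $C'$, because each element of $C'$ has finite support. By maximality, $C'=C$. Thus $C$ contains every countable closed set, and $C=K$.
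\end{proof}

The first application is the theorem of Raynaud and Gruson.

\begin{corollary}\label{projective}
Let $\lambda:R\to S$ be faithfully flat. If $P\otimes S$ is a projective $S$-module, then $P$ is a projective $R$-module.
\end{corollary}

\begin{proof}
Write $P=L/K$, where $L$ is free with basis $B$. The exact sequence $0\to K\otimes S\to L\otimes S\to P\otimes S\to0$ splits, so there is a retraction $r:L\otimes S\to K\otimes S$. For $b\in B$, write $r(b\otimes1)=\sum_{k\in F_b}k\otimes s_{b,k}$ with $F_b\subseteq K$ finite. Take $M=K$ and $N=K\otimes S$, as (P1) allows. For every $f:K\to K$, the map $y(z)=(f\otimes S)(r(z\otimes1))$ satisfies $(*)$. By Lemma \ref{extension}, the identity of $K$ extends to $L$. Hence $P$ is isomorphic to a direct summand of $L$.
\end{proof}

In the next two lemmas, $\sigma:R^{(A)}\to L$ is a homomorphism between free modules with bases $A$ and $B$, respectively.

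\begin{lemma}\label{pure}
Let $\lambda:R\to S$ be a ring homomorphism such that $\CD_{\sigma\otimes S}$ is closed under direct sums. If $N\in\CD_{\sigma\otimes S}$, then every pure $R$-submodule $M$ of $N$ belongs to $\CD_\sigma$.
\end{lemma}

\begin{proof}
Put $E=N^M$ and $e=(m)_{m\in M}\in E$. For $0\neq m\in M$ let $p_m:E\to N$ be the $m$-th projection, and let $p_0$ be the zero map. Then $p_m(e)=m$ for all $m\in M$.

The class $\CD_{\sigma\otimes S}$ is closed under products and direct sums, so $E^{(A)}\in\CD_\sigma$ by Lemma \ref{restriction}. Hence there is $h:L\to E^{(A)}$ such that, for every $a\in A$, the element $h\sigma(a)$ is $e$ placed in the $a$-th summand. Let $A_b\subseteq A$ be the finite set of indices at which $h(b)$ is nonzero. Put $K=\Ima(\sigma)$ and $F_b=\sigma(A_b)$.

For a homomorphism $\varphi:R^{(A)}\to M$, define $y:L\to N$ by
$$y(z)=\sum_{a\in A}p_{\varphi(a)}\bigl(h(z)_a\bigr).$$
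Then $y\sigma=\varphi$, and $y(b)=0$ whenever $\varphi$ vanishes on $A_b$. Applied to $\varphi=f\sigma$, where $f:K\to M$, this proves $(*)$. Moreover, the equality $y\sigma=\varphi$ shows that every $\varphi$ vanishes on $\Ker(\sigma)$, so every $\varphi$ has the form $f\sigma$. By Lemma \ref{extension}, $f$ extends to a homomorphism $L\to M$. Thus $M\in\CD_\sigma$.
\end{proof}

\begin{lemma}\label{dual}
If $M\in\CD_\sigma$ and $X\in\Gen(M)$, then $X^{++}\in\CD_\sigma$.
\end{lemma}

\begin{proof}
We have $\Hom_R(\sigma,X^{++})\cong(\sigma\otimes X^+)^+$, so it is enough to show that $\sigma\otimes X^+$ is injective. Suppose that $\sum_{a\in A}\sigma(a)\otimes\chi_a=0$, where almost all $\chi_a\in X^+$ are zero. Fix $a_0\in A$, $m\in M$ and $\psi:M\to X$. Since $M\in\CD_\sigma$, there is $g:L\to M$ with $g\sigma(a_0)=m$ and $g\sigma(a)=0$ for $a\neq a_0$. Applying the map $z\otimes\chi\mapsto\chi(\psi g(z))$ to our relation, we get $\chi_{a_0}(\psi(m))=0$. The elements $\psi(m)$ generate $X$ as an abelian group, so $\chi_{a_0}=0$.
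\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{descent}
Let $\lambda:R\to S$ be a faithfully flat homomorphism of commutative rings, and let $\sigma:P^{-1}\to P^0$ be any homomorphism of $R$-modules. If $\sigma\otimes S$ is a $2$-term silting complex over $S$, then $\sigma$ is a $2$-term silting complex over $R$.
\end{theorem}

\begin{proof}
By Corollary \ref{projective}, $P^{-1}$ and $P^0$ are projective. By Eilenberg's swindle, $P^{-1}\oplus Q$ and $P^0\oplus Q$ are free when $Q$ is free of sufficiently large infinite rank. Replacing $\sigma$ by $\sigma\oplus1_Q$ changes none of $T=\Coker(\sigma)$, $\CD_\sigma$ and $\CD_{\sigma\otimes S}$. So we may assume that $P^{-1}$ and $P^0$ are free. The class $\CD_{\sigma\otimes S}=\Gen(T\otimes S)$ is closed under direct sums, so Lemma \ref{pure} applies.

\begin{claim}\label{c1}
$\Gen(T)\subseteq\CD_\sigma$.
\end{claim}

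If $M\in\Gen(T)$, then $M\otimes S\in\Gen(T\otimes S)=\CD_{\sigma\otimes S}$. By (P1) and Lemma \ref{pure}, $M\in\CD_\sigma$.

\begin{claim}\label{c2}
If $M\in\CD_\sigma$, then $\Gen(M)\subseteq\CD_\sigma$.
\end{claim}

Let $X\in\Gen(M)$. Then $X\otimes S\in\Gen(M)$, so the $S$-module $(X\otimes S)^{++}$ belongs to $\CD_{\sigma\otimes S}$ by Lemmas \ref{dual} and \ref{restriction}. It contains $X$ as a pure $R$-submodule, by (P1) and (P2). Lemma \ref{pure} gives $X\in\CD_\sigma$.

\begin{claim}\label{c3}
$\CD_\sigma\subseteq\Gen(T)$.
\end{claim}

Let $M\in\CD_\sigma$, and let $M_0$ be the sum of the images of all homomorphisms $T\to M$. Choose an exact sequence of $R$-modules $0\to U\to R^{(I)}\to S\to0$. It induces an exact sequence
$$M\otimes U\longrightarrow M^{(I)}\overset{q}\longrightarrow M\otimes S\longrightarrow0.$$
Both $\Ker(q)$ and $M\otimes S$ lie in $\Gen(M)$, and hence in $\CD_\sigma$ by Claim \ref{c2}.

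Since $\Ker(q)\in\CD_\sigma$, we have $\Ext^1_R(T,\Ker(q))=0$. So every homomorphism $T\to M\otimes S$ lifts to $M^{(I)}$, and its image lies in $q(M_0^{(I)})$, which is the image of $M_0\otimes S$. Since $M\otimes S\in\CD_\sigma$ and $\sigma\otimes S$ is silting, Lemma \ref{restriction} gives $M\otimes S\in\Gen(T)$. It follows that $M_0\otimes S\to M\otimes S$ is surjective, that is, $(M/M_0)\otimes S=0$. By (P1), $M=M_0\in\Gen(T)$.

\medskip

Claims \ref{c1} and \ref{c3} give $\CD_\sigma=\Gen(T)$.
\end{proof}

We end with two by-products of the proof.

\begin{remark}
(a) Apart from Corollary \ref{projective}, faithful flatness was used only through (P1). Hence, for homomorphisms $\sigma$ between projective modules, Theorem \ref{descent} holds for every ring homomorphism $\lambda$ which is a pure embedding of $R$-modules.

(b) The descent of $1$-tilting modules, which is an ingredient of the proof in \cite{Br}, is now a consequence. Recall that $T$ is $1$-tilting if and only if $\Gen(T)=\Ker\,\Ext^1_R(T,-)$, and that such a module has projective dimension at most $1$. Suppose that $\lambda$ is faithfully flat and $T\otimes S$ is $1$-tilting. Choose an exact sequence $0\to K\overset{\sigma}\to L\to T\to0$ with $L$ free. Then $K\otimes S$ is projective and $\sigma\otimes S$ is a $2$-term silting complex. Theorem \ref{descent} gives $\Gen(T)=\CD_\sigma=\Ker\,\Ext^1_R(T,-)$.
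\end{remark}

\end{document}
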